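# The Υ′/Υ Ratio at High Transverse Momentum: A Mass Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fast $b\bar b$ pair leaves the quark-gluon plasma before it has become any particular $\Upsilon$ state. We determine how the medium changes the relative yields in this regime. We use the leading-order color Lindblad equation with a point-like source, keeping all singlet-octet transitions, the Coulomb singularity and screening. We prove that the survival probability of a direct $\Upsilon(nS)$ is linear in its mass, with an error bound valid to all orders in the opacity, and we find the limiting slope in closed form. The double ratios $D_{n1}$ approach unity as $1/p_T^2$, with a coefficient independent of the potential, and $(1-D_{31})/(1-D_{21})$ tends to the parameter-free value 1.59. We then treat feed down to first order in the opacity and estimate the size of the effect at the LHC.

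## 1. THE HIGH $p_T$ TAIL OF THE $\Upsilon$ RATIOS

A heavy quark pair is born nearly point-like and needs a proper time of order the inverse level spacing to separate into $\Upsilon$, $\Upsilon'$ and $\Upsilon''$. The faster it moves, the less of this time it spends in the medium. The $p_T$ dependence of $\Upsilon'/\Upsilon$ was therefore proposed as a probe of the plasma [1,2]. In that calculation each state has a sharp formation time and a breakup temperature. Suppression then ends at a momentum $p_{T,\rm m}$, at most 82 GeV in the scenarios of Ref. [1].

Sequential suppression has since been measured in Pb+Pb and light ion collisions [3,4]. It is now described by a Lindblad equation derived from potential nonrelativistic QCD (pNRQCD) [5], in which transitions from octet back to singlet are important [6]. This equation is solved numerically, with a three-loop potential [7], for light ions [8], and by deterministic methods [9]. In the phenomenological studies, $p_T$ enters through the temperature history along the path. Transport models still use a schematic formation time, set by the inverse binding energy [10].

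The work closest to ours is that of Kopeliovich, Potashnikova, Schmidt and Siddikov [11]. They boosted the Schrödinger equation and computed $\psi(2S)/J/\psi$ numerically, with screening and absorption but without return from the octet. Their method goes back to solvable oscillator models of color transparency [12,13]. It is familiar from such models that the first correction in the inverse boost is only a phase [14]. A Lindblad equation for a boosted pair without a binding potential was studied in Ref. [15].

We know of no analytic result with a controlled error for the ratios in the full color equation. We derive one here. The underlying idea is that the pair grows only to a size $\sqrt{\tau/M}$ during its proper time $\tau$ in the medium, where $M$ is the quark mass. At such distances the normalized $nS$ wave functions differ only through their energies. The same property underlies the Gremm-Kapustin relation for quarkonium decays [16].

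## 2. A FAST PAIR IN THE MEDIUM

In the pair rest frame, the density matrix obeys

$$\dot\rho=-i[H+\delta V,\rho]-\frac12\sum_{a,i,j}\kappa_{ij}(t)\,\big[r_iG^a,[r_jG^a,\rho]\big],\qquad H=\frac{p^2}{M}+V_s\Pi_s+V_o\Pi_o .\tag{1}$$

Here $\Pi_s=|s\rangle\langle s|$ and $\Pi_o$ project on the color singlet and octet. The matrix $\kappa_{ij}$ is real, symmetric and nonnegative. The color dipole operator $G^a=(t_Q^a-t_{\bar Q}^a)/(2\sqrt{C_F})$ is Hermitian and satisfies $\Pi_sG^a\Pi_s=0$ and $\sum_aG^aG^a|s\rangle=|s\rangle$. For $\kappa_{ij}=\kappa\delta_{ij}$, Eq. (1) is the leading-order pNRQCD equation [5,7]. The real potential $\delta V(\mathbf r,t)$ is the medium modification in each color sector. Constants in either sector drop out, because $\rho$ is block diagonal in color.

The pair is created at $t=0$ and $r=0$ with color matrix $c=\Pi_s+w\Pi_o$, where $w\ge0$ is arbitrary. The medium acts until $t=\tau$. Let $\psi_n$ be the vacuum $nS$ state, with energy $E_n$ and mass $M_n=2M+E_n$. With $\varphi_n=|s\rangle\psi_n/\psi_n(0)$, the survival probability and double ratio are

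$$R_n=\langle\varphi_n|\rho(\tau)|\varphi_n\rangle,\qquad D_{n1}=R_n/R_1 .$$

Let $\Delta=M_2-M_1$. We measure times in units of $1/\Delta$ and lengths in units of $(M\Delta)^{-1/2}$, so that $p^2/M=-\nabla^2$. We restore $M$ in final formulas. A function has *order $k$* if it is smooth for $r>0$ and $|\partial^\alpha f|\le C_\alpha r^{k-|\alpha|}$ for $r\le1$ and all $\alpha$. We assume the following.

**(i)** $V_s$ and $V_o$ are radial and of order $-1$. The levels considered lie below the large-distance lower limit of $V_s$.

**(ii)** In each color sector, $\delta V=W+W'/\tau$. Here $W$ has order 1, and $W'$ equals $\frac12\gamma_{ij}(t)r_ir_j$ plus a term of order 3.

**(iii)** $V_s$, $V_o$, $W$, $W'$ and all their derivatives are bounded for $r\ge1$. All bounds are uniform in $t$ and $\tau$.

These conditions cover the Coulomb potential, a smoothly running coupling, and a Cornell potential that levels off at any chosen radius. The term $W$ covers Debye screening and loss of the string tension. The term $W'$ allows a dispersive potential that grows with the boost.

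We measure the opacity by $\epsilon=\tau^2\sup_t{\rm Tr}\,\kappa/M$, and abbreviate

$$\lambda=\epsilon+\tau,\qquad \beta=\epsilon+\sqrt\tau .$$

**Theorem.** *Fix any $\epsilon_0$. For $\tau\le1$ and $\epsilon\le\epsilon_0$ there is a real number $X$, the same for all $n$, such that*

$$R_n=R_1-(M_n-M_1)X+O(\lambda\tau^2),\qquad R_1=1+O(\lambda),\tag{2}$$

$$X=X_0+O(\lambda\beta\tau),\qquad X_0=\frac{4}{3M}\int_0^\tau dt\;t^2\,{\rm Tr}\,\kappa(t).\tag{3}$$

*The constants depend only on $\epsilon_0$, $w$, $N_c$, the vacuum levels considered and the bounds in (i)–(iii).*

Since $\epsilon_0$ is arbitrary, Eq. (2) does not require a dilute medium. Both equations are linear, so they survive averaging over production points and directions.

Now let the pair cross a length $L$ at midrapidity with boost $b=p_T/M_n$. Its proper time is $t=l/b$ after a distance $l$. At large $b$ the absorptive potential is $\hat q\,r_\perp^2/4$ per unit length [11], where $\hat q(l)$ is the quark transport coefficient. Thus ${\rm Tr}\,\kappa=b\hat q$, and both $\tau$ and $\epsilon$ fall as $1/b$. For states compared at equal $b$, the theorem gives

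$$\boxed{\,D_{n1}=1-\frac43\,\frac{M_n-M_1}{M}\,\frac1{b^2}\int_0^Ldl\;l^2\,\hat q(l)+O(b^{-5/2})\,}\tag{4}$$

and, whenever the integral is nonzero,

$$\frac{1-D_{31}}{1-D_{21}}=\frac{M_3-M_1}{M_2-M_1}+O(b^{-1})=1.59+O(b^{-1}).\tag{5}$$

We used the measured splittings, 895 and 563 MeV. The next two sections prove the theorem.

## 3. ONLY SHORT DISTANCES MATTER

A point source contains arbitrarily large momenta, so it is not obvious that the large-distance part of a wave function is irrelevant. We first show that it is.

Let $\theta(r)$ be smooth, equal to 1 for $r\le1$ and to 0 for $r\ge2$. For $k\ge1$, let $S_k$ be the color-valued functions of order $k$ that decay faster than any power at infinity, together with their derivatives. Let $S_0$ consist of $S_1$ plus constant color vectors times $\theta$. Write $(f,g)_t=\langle f|\rho(t)|g\rangle$.

**Lemma 1.** *If $f\in S_k$, $g\in S_l$ and $t\le\tau$, then $|(f,g)_t|\le C\tau^{(k+l)/2}$.*

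*Proof.* Since $\rho\ge0$, the Cauchy-Schwarz inequality reduces the claim to $g=f$. Rescale $\mathbf r=\sqrt\tau\,\mathbf x$ and measure time $s$ in units of $\tau$.

The jump operators are Hermitian. The backward evolution of $|f\rangle\langle f|$ is therefore an average over random unitary evolutions, as in the stochastic potential method [17]. Explicitly, $(f,f)_t=\mathbb E\,u^\dagger c\,u$ at $\mathbf x=0$ and $s=t/\tau$, where $u$ starts from $f(\sqrt\tau\,\mathbf x)$ and solves the Itô equation

$$du=ihu\,ds+\sum_\mu\Big(iB_\mu u\,d{\cal W}_\mu-\tfrac12B_\mu^2u\,ds\Big),\qquad h=-\nabla^2+v .\tag{6}$$

The ${\cal W}_\mu$ are independent Wiener processes, and $v$ is $\tau(V+\delta V)$ evaluated at $\sqrt\tau\,\mathbf x$. Each $B_\mu$ has the form $(\mathbf e\cdot\mathbf x)G^a$, where $\mathbf e$ is a column of $\tau\sqrt\kappa$. Hence $|\mathbf e|^2\le\epsilon_0$.

Split $v=v_0+v_1$ with $v_0=\theta(x)\,\tau V(\sqrt\tau x)$. By (i)–(iii), uniformly in $\tau\le1$,

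$$|v_0|\le C/x,\qquad |\nabla v_1|\le C,\qquad |\nabla^2v_1|\le C(1+1/x),$$

and all derivatives of $v$ are bounded for $x\ge1$.

Add a forcing term $F\,ds$ to Eq. (6). For a time-independent operator $A$, Itô's formula gives

$$\frac{d}{ds}\mathbb E\|Au\|^2=\mathbb E\Big\{2\,{\rm Re}\langle Au,\,i[A,h]u+AF\rangle+\sum_\mu\Big(\|[A,B_\mu]u\|^2-{\rm Re}\langle Au,[[A,B_\mu],B_\mu]u\rangle\Big)\Big\}.\tag{7}$$

All terms with $B_\mu$ outside a commutator cancel, because $B_\mu$ is Hermitian and $[A,B^2]=2B[A,B]+[[A,B],B]$. We apply Eq. (7) twice.

*Step 1: regularity.* Take $A=-\nabla^2+v_0$. By Hardy's inequality, $\|u/x\|\le2\|\nabla u\|$, the quantity $\|Au\|+\|u\|$ is equivalent to the Sobolev norm $\|u\|_{H^2}$. Since $v_0$ and $v_1$ commute,

$$[A,h]=-2\nabla v_1\cdot\nabla-\nabla^2v_1,\qquad [A,B]=-2G\,\mathbf e\cdot\nabla+(\mathbf e\cdot\mathbf x)[v_0,G],$$

$$[[A,B],B]=-2|\mathbf e|^2G^2+(\mathbf e\cdot\mathbf x)^2[[v_0,G],G].$$

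Each is bounded from $H^1$ to $L^2$. Combining Eq. (7) for this $A$ and for $A=1$, Gronwall's inequality gives, for $s\le1$,

$$\mathbb E\|u(s)\|_{H^2}^2\le C\Big(\|u(0)\|_{H^2}^2+\int_0^s ds'\,\mathbb E\|F\|_{H^2}^2\Big).\tag{8}$$

To justify the calculation, one first removes the potentials smoothly inside a small radius and uses Schwartz data. The solution then stays in the Schwartz class, by the estimate of Step 2. The constants in Eq. (8) do not depend on the radius, so the bound holds in the limit. In three dimensions $\sup|u|\le C\|u\|_{H^2}$, so Eq. (8) controls $u$ at the origin.

*Step 2: spreading.* Use a smooth lattice partition of unity to write the initial function as $\sum_{\mathbf m}f_{\mathbf m}$. The piece $f_{\mathbf m}$ is supported in the unit ball about $\mathbf m\in\mathbb Z^3$. For $|\mathbf m|\ge5$, let $\tilde u$ start from $f_{\mathbf m}$ and solve Eq. (6) with $v$ replaced by $(1-\theta)v$. This potential has bounded derivatives everywhere.

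Apply Eq. (7) to all monomials $A=(\mathbf x-\mathbf m)^\alpha\partial^{\alpha'}$ with $|\alpha|+|\alpha'|\le K$. Every commutator is a sum of such monomials, with bounded matrix coefficients independent of $\mathbf m$. Gronwall's inequality gives $\mathbb E\|A\tilde u\|^2\le C_K\|f_{\mathbf m}\|^2_{H^K}$. For $x\le3$ we have $|\mathbf x-\mathbf m|\ge2|\mathbf m|/5$. Thus, for every $J$,

$$\mathbb E\|\tilde u\|^2_{H^3(x\le3)}\le C_J\,|\mathbf m|^{-2J}\,\|f_{\mathbf m}\|^2_{H^{J+3}}.\tag{9}$$

*Step 3: restoring the core.* Let $\zeta$ be smooth, equal to 1 for $x\le2$ and to 0 for $x\ge3$. The function $(1-\zeta)\tilde u$ starts from $f_{\mathbf m}$ and vanishes near the origin. It solves the true equation (6) with forcing $-i[\nabla^2,\zeta]\tilde u$. The $H^2$ norm of this forcing is bounded by Eq. (9).

Apply Eq. (8) to the difference between this function and the true solution. It follows that $f_{\mathbf m}$ contributes at most $C_J|\mathbf m|^{-J}\|f_{\mathbf m}\|_{H^{J+3}}$ to the root mean square of $u$ at the origin.

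*Step 4: summation.* For $f\in S_k$ and $|\mathbf m|\ge5$, scaling gives $\|f_{\mathbf m}\|_{H^{J+3}}\le C\tau^{k/2}|\mathbf m|^k$. With $J=k+4$, the sum over $\mathbf m$ is $O(\tau^{k/2})$.

Each of the finitely many remaining pieces has $H^2$ norm $O(\tau^{k/2})$, since its second derivatives are at worst $\tau^{k/2}/x$. Equation (8) applies to these directly. Hence $(f,f)_t\le C\tau^k$. ∎

## 4. THE MASS RULE AND ITS SLOPE

We next compare the wave functions near the origin. Write $\varphi=\varphi_1$.

**Lemma 2.** *There is a singlet function $\eta$, independent of $n$, such that*

$$\varphi_n=\varphi+(E_n-E_1)\eta+\xi_n,\qquad \xi_n\in S_4 .$$

*Moreover, $\varphi-\theta|s\rangle\in S_1$ and $\eta+\frac16r^2\theta|s\rangle\in S_3$.*

*Proof.* Bound states and their derivatives decay exponentially, so only the origin needs attention. The regular radial solution of $\nabla^2f=F$ with $f(0)=0$ is

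$${\cal K}F(r)=\int_0^r dr'\,r'\,(1-r'/r)\,F(r').$$

For $k\ge-1$, the map ${\cal K}$ takes order $k$ to order $k+2$. Hence $f\mapsto{\cal K}[(V_s-E)f]$ raises the order by one.

The Volterra equation $\varphi_n=1+{\cal K}[(V_s-E_n)\varphi_n]$ shows that $\varphi_n-1$ has order 1. Its uniqueness also ensures $\psi_n(0)\ne0$. For $n\ge2$, set $\eta_n=(\varphi_n-\varphi)/(E_n-E_1)$. Subtracting the two equations gives

$$\eta_n=-{\cal K}\varphi_n+{\cal K}[(V_s-E_1)\eta_n].$$

By iteration, $\eta_n=-r^2/6$ plus a term of order 3. Put $\eta=\eta_2$. The difference $\eta_n-\eta$ obeys the same equation with source $-{\cal K}(\varphi_n-\varphi_2)$. This source has order 4, so $\eta_n-\eta$ does too. ∎

Equation (1) implies

$$\frac{d}{dt}(f,g)_t=-i(Hf,g)_t+i(f,Hg)_t+\Phi_t(f,g).\tag{10}$$

The medium term is the Hermitian form

$$\begin{aligned}\Phi_t(f,g)={}&-i(\delta Vf,g)_t+i(f,\delta Vg)_t+\kappa_{ij}\,(r_iG^af,\,r_jG^ag)_t\\&-\tfrac12\kappa_{ij}\big[(r_ir_jG^aG^af,\,g)_t+(f,\,r_ir_jG^aG^ag)_t\big],\end{aligned}$$

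with repeated indices summed. Equation (10) holds for a smooth source. By Eq. (8) it passes to the point source whenever $f$, $g$, $Hf$ and $Hg$ lie in $S_0$. Since ${\rm Tr}\,\kappa\le\epsilon/\tau^2$, Lemma 1 and (ii) give

$$\int_0^\tau dt\,|\Phi_t(f,g)|\le C\lambda\,\tau^{(k+l)/2},\qquad f\in S_k,\ g\in S_l .\tag{11}$$

*Proof of Eq. (2).* For $f=g=\varphi_n$ the two $H$ terms in Eq. (10) cancel, so

$$R_n=1+\int_0^\tau dt\,\Phi_t(\varphi_n,\varphi_n).$$

In particular, $(\varphi,\varphi)_t=1+O(\lambda)$. Now insert Lemma 2. Apart from $\Phi_t(\varphi,\varphi)$ and the terms pairing $\varphi$ with $\eta$, every term has $k+l\ge4$. Each of these contributes $O(\lambda\tau^2)$. This proves Eq. (2), with

$$X=-2\,{\rm Re}\int_0^\tau dt\,\Phi_t(\varphi,\eta).\tag{12}$$

*Proof of Eq. (3).* Let $P_{ij}=r_ir_j\theta|s\rangle$. Up to remainders in the indicated classes,

$$HP_{ij}=-2\delta_{ij}\varphi+S_1,\qquad H(r^2P_{ij})=-2\delta_{ij}P_{kk}-14P_{ij}+S_3 .$$

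The potential appears only in the remainders. We integrate Eq. (10) for three pairs in turn, using $H\varphi=E_1\varphi$ and bounding the remainders by Lemma 1 and Eq. (11). All three vanish at $t=0$, and we find

$$\begin{aligned}(\varphi,P_{ij})_t&=-2it\,\delta_{ij}+O(\beta\tau),\\(P_{ij},P_{kl})_t&=4t^2\,\delta_{ij}\delta_{kl}+O(\beta\tau^2),\\(\varphi,r^2P_{ij})_t&=-20t^2\,\delta_{ij}+O(\beta\tau^2).\end{aligned}$$

By Lemma 2, therefore,

$$(r_ir_j\varphi,\eta)_t=-2t^2\delta_{ij}+O(\beta\tau^2),\qquad(\varphi,r_ir_j\eta)_t=\tfrac{10}{3}t^2\delta_{ij}+O(\beta\tau^2).\tag{13}$$

There are three contributions to Eq. (12).

The *loss term*, the second line of $\Phi_t$, equals $-\frac23t^2\,{\rm Tr}\,\kappa+O(\epsilon\beta)$. It contributes $X_0+O(\epsilon\beta\tau)$ to $X$.

The *real potential* $W$ contributes $O(\tau^{5/2})$, by Lemma 1. By Eq. (13), the leading part of the $W'$ term is $\frac{8i}{3}t^2\,{\rm Tr}\,\gamma/\tau$. This is imaginary and drops out of $X$, leaving $O(\beta\tau^2)$.

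The *gain term* describes return from the octet. Let $Z$ solve $Z''+4Z'/r=V_oZ$ with $Z(0)=1$. As in Lemma 2, $Z-1$ has order 1. For fixed $a$, define

$$q_i=r_iZ\theta\,G^a|s\rangle,\qquad q_j'=r_jr^2\theta\,G^a|s\rangle .$$

Then $Hq_i$ vanishes for $r<1$ and so lies in every $S_k$. Equations (10) and (11) give $(q_i,q_j)_t=O(\lambda\tau)$. Since $Hq'_j=-10q_j+S_2$, they also give $(q_i,q'_j)_t=O(\beta\tau^2)$. Finally,

$$r_iG^a\varphi=q_i+S_2,\qquad r_jG^a\eta=-\tfrac16q'_j+S_4 .$$

The gain term thus contributes $O(\epsilon\beta\tau)$ to $X$. Adding the three contributions proves Eq. (3). ∎

## 5. AN EXACT CHECK

The coefficient in Eq. (3) can be checked independently in the oscillator model of Refs. [12,13]. Take $V_s=M\omega^2r^2/4$, so that $\Delta=2\omega$. Let $\kappa_{ij}=\kappa(t)\delta_{ij}$ and $\delta V=0$, and omit return from the octet. The point source evolves into $y^{-3/2}\exp(iM\dot yr^2/4y)$, where

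$$\ddot y=-(\omega^2-2i\kappa/M)\,y,\qquad y(0)=0,\quad\dot y(0)=1 .$$

Projecting on the Laguerre eigenfunctions gives

$$R_n=|\dot y+i\omega y|^{-3}\,\left|\frac{\dot y-i\omega y}{\dot y+i\omega y}\right|^{2(n-1)} .$$

Since $d\,{\rm Im}(\bar y\dot y)/dt=2\kappa|y|^2/M$, we have for every $\tau$

$$D_{n1}=D_{21}^{\,n-1},\qquad 1-D_{21}=\frac{4\Delta}{M}\,\frac{\int_0^\tau dt\,\kappa\,|y|^2}{|\dot y+i\omega y|^2_{t=\tau}} .\tag{14}$$

At short times $y\to t$, and Eq. (3) is recovered with ${\rm Tr}\,\kappa=3\kappa$. For weak absorption $y=\sin(\omega t)/\omega$. The weight $t^2$ is then accurate to 10% up to $t\approx1.1/\Delta$.

## 6. FEED DOWN AND THE COULOMB CORRECTION

The measured yields include decays of higher $S$ and $P$ states. We treat these to first order in the opacity, for singlet sources and $\delta V=0$. This section is a perturbative calculation and is not covered by the error bounds of the theorem.

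Set $M=1$. Write a state of energy $E$ as $\varphi=r^\ell Y_{\ell m}Z(r)$ with $Z(0)=1$, and let $d=2\ell+3$. Let $|0_\ell\rangle$ be the point source in this partial wave, normalized by $\langle\varphi|0_\ell\rangle=1$. Define

$$\langle O\rangle_t=e^{iEt}\,\langle O\varphi|e^{-iHt}|0_\ell\rangle ,$$

where $O$ acts on $Z$. After averaging over $m$,

$$R=1-\frac13\int_0^\tau dt\;{\rm Tr}\,\kappa\;{\rm Re}\langle r^2\rangle_t .$$

The radial equation gives

$$(H-E)\,r^2Z=-2d\,Z-4rZ',\qquad (H-E)\,rZ'=(2E-2V_s-rV_s')\,Z .$$

Differentiating $\langle r^2\rangle_t$ twice in time, we obtain the exact virial relation

$$\langle r^2\rangle_t=2id\,t+4Et^2-4\int_0^tdt'\,(t-t')\,\langle2V_s+rV_s'\rangle_{t'} .$$

Let $V_s=-a/r+O(r)$. To lowest order in the potential, a Gaussian integral gives

$$\langle1/r\rangle_t=g_\ell\,(4it)^{-1/2}\,(1+iEt/d+\dots),\qquad g_\ell=\frac{\Gamma(\ell+1)}{\Gamma(\ell+3/2)} .$$

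Hence

$${\rm Re}\langle r^2\rangle_t=4Et^2+\frac{4\sqrt2}{3}\,g_\ell\,a\,t^{3/2}\Big(1+\frac{Et}{5d}\Big)+\dots\tag{15}$$

The omitted terms are either $O(t^2)$ and independent of $E$, or $O(t^3)$.

Equation (15) has two consequences. First, for $S$ waves it replaces $t^2$ in $X_0$ by $t^2(1+0.035\,a\sqrt{Mt})$. This has the order of the error in Eq. (4). For bottomonium with $a=0.5$ and $t\le1/\Delta$, it is a correction of at most about 5%.

Second, $P$ waves have the same leading slope $X_0$ as $S$ waves. At equal mass their survival probability is higher by

$$Y=\frac{16\,a}{27\sqrt{2\pi M}}\int_0^\tau dt\;t^{3/2}\,{\rm Tr}\,\kappa+O(b^{-2}).$$

Let $\bar M_n$ be the mean mass of the directly produced states that end up as $\Upsilon(nS)$ in $pp$ collisions. Let $f_n$ be the $P$-wave fraction among them. The inclusive probabilities then satisfy

$$R_1^{\rm incl}-R_n^{\rm incl}=(\bar M_n-\bar M_1)X_0-(f_n-f_1)Y+O(b^{-5/2}).\tag{16}$$

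This is the high $p_T$ counterpart of the "indirect" ratio of Ref. [1]. The second term falls only as $b^{-3/2}$, so it eventually dominates unless the $P$-wave fractions agree. However, $Y/X_0\approx0.18\,a\sqrt{M/t}$, which is about 0.2 GeV at $t=1$ GeV$^{-1}$. For $|f_n-f_1|\le0.1$, the term then acts as a mass shift of 20 MeV or less.

A source of finite size can be treated in the same way. The Gaussian $\exp(-Mr^2/4t_0)$ is a free point source evolved through the imaginary time $-it_0$. Neglecting the potential, it replaces $t^2$ in $X_0$ by $t^2-t_0^2$. This is negligible for $\tau\gg t_0\sim1/M$, but it reverses the sign of the slope at smaller $\tau$. Reference [11] found such a relative enhancement of the $2S$ state with a Gaussian source; we have not tried to reproduce its curves.

## 7. THE SIZE OF THE EFFECT AT THE LHC

The physical window for Eq. (4) is $1/M\ll L/b\ll1/\Delta$. The lower limit keeps the pair nonrelativistic and larger than its source.

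For illustration, take $\hat q=2\hat\kappa T^3$ with $\hat\kappa=1.88$ and $M=4.92$ GeV [7]. Let the medium cool as $T^3=T_0^3\,l_0/l$ from $l_0=0.6$ fm. The integral in Eq. (4) is then $\hat\kappa T_0^3l_0(L^2-l_0^2)$. Table 1 gives the leading term. The rows with $\Delta\tau\approx1$ are at the edge of the expansion and only indicate the scale.

**Table 1.** The leading term of Eq. (4) for direct production. The momentum is that of the $\Upsilon(1S)$.

| $T_0$ (MeV) | $L$ (fm) | $p_T$ (GeV) | $\Delta\tau$ | $1-D_{21}$ | $1-D_{31}$ |
|---|---|---|---|---|---|
| 300 | 2 | 50 | 1.08 | 0.08 | 0.13 |
| 300 | 2 | 100 | 0.54 | 0.02 | 0.03 |
| 450 | 4 | 100 | 1.08 | 0.29 | 0.45 |
| 450 | 4 | 200 | 0.54 | 0.07 | 0.11 |

Equation (4) differs from the formation-time pictures in three ways.

There is no $p_{T,\rm m}$. The ordering $D_{31}<D_{21}<1$ holds for all sufficiently large $b$, and the effect can be sizable above the largest cutoff of Ref. [1].

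The radii and formation times of the individual states do not appear. A dissociation rate that grows linearly in time, as in the quantum diffusion model [18], would give a $1/p_T$ tail. That term is absent.

Screening does not contribute to the leading term. Any medium with $\hat q>0$ produces the same shape. In this regime it is the magnitude of the tail, rather than its existence, that can distinguish a plasma from hadronic matter.

The result has definite limits. It is a theorem about Eq. (1), so it excludes corrections to the dipole approximation and the next-to-leading terms in $E/T$ used in Refs. [6,8]. Like those calculations, it omits pairs that leave as octets and neutralize later by radiation, a channel expected to be important at high $p_T$. We have not evaluated the constants in the error bounds. Finally, the data of Refs. [3,4] end at 30 GeV, below the window, and do not yet test the result.

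## 8. SUMMARY

For a fast pair, the sharp formation-time cutoff in $\Upsilon'/\Upsilon$ is replaced by a calculable power tail. We have proved that, within the full color Lindblad equation (1), the direct $nS$ survival probability becomes linear in the mass at any opacity. At high $p_T$, the $\Upsilon'/\Upsilon$ ratio measures the single moment $\int dl\,l^2\hat q$. The $\Upsilon''/\Upsilon$ ratio is then fixed by the spectrum, giving a test with no free parameters. Equation (5) also provides an exact limit against which numerical solutions can be checked.
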